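\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand{\Di}{\mathbb{D}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Te}{\mathbb{T}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Zi}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cl}{{\rm cl}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{C}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{R}[Th]{Remark}
\newtheorem*{Theorem}{Theorem}
\newtheorem*{Con}{Conjecture}

\begin{document}

\title[Hoffman maps of a polydisk]{Hoffman Maps of a Polydisk and a Counterexample to Brudnyi's Extension Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bounded holomorphic function, polydisk, maximal ideal space, Hoffman map, Runge-type approximation, interpolating sequence}
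\subjclass[2020]{Primary 32A38. Secondary 32E30, 30H05, 46J15.}

\begin{abstract}
Let $\cl(\Di^n)$ be the closure of the unit polydisk in the maximal ideal space of $H^\infty(\Di^n)$. Brudnyi conjectured that, for every open set $\widehat U\subset\cl(\Di^n)$, bounded holomorphic functions on $\widehat U\cap\Di^n$ extend continuously to $\widehat U$. For $n=1$ this is a theorem of Su\'arez. We show that it is false for every $n\ge2$, even for functions taking only the values $0$ and $1$. The same example shows that Su\'arez's Runge-type theorems and Carleson's derivative criterion for interpolation do not carry over to the polydisk. These results follow from a complete description of the identifications made by Hoffman maps, the limits of automorphisms of $\Di^n$ in the maximal ideal space. For $n=1$ such a map is constant or injective. For $n\ge2$ we prove that every equivalence relation defined by a family of bounded holomorphic functions is the kernel of a Hoffman map.
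\end{abstract}

\maketitle

\section{Introduction}

Let $H^\infty(\Di^n)$ be the Banach algebra of bounded holomorphic functions on the open unit polydisk $\Di^n\subset\Co^n$. Point evaluations embed $\Di^n$ in the maximal ideal space of this algebra, and we write $\cl(\Di^n)$ for the closure of the image. The Gelfand transform $\hat f$ is the continuous extension of $f\in H^\infty(\Di^n)$ to $\cl(\Di^n)$. A compact set $K\subset\cl(\Di^n)$ is {\em holomorphically convex} if every point $\xi\notin K$ satisfies $|\hat f(\xi)|>\sup_K|\hat f|$ for some $f\in H^\infty(\Di^n)$.

For $n=1$ the space $\mathfrak M:=\cl(\Di)$ is the whole maximal ideal space, by Carleson's corona theorem. Its analytic structure was determined by Hoffman \cite{H}. Su\'arez showed that it also supports a local function theory.

\begin{Theorem}[\mbox{\cite[Thm.\,3.2]{S0}, \cite[Thm.\,3.3, Cor.\,2.6]{S1}}]
Let $\widehat U\subset\mathfrak M$ be open and let $h$ be a bounded holomorphic function on $\widehat U\cap\Di$.
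\begin{itemize}
\item[(i)] The function $h$ extends continuously to $\widehat U$.
\item[(ii)] On every compact set $K\subset\widehat U$ the extension is a uniform limit of ratios $\hat f/\hat b$, where $f,b\in H^\infty(\Di)$ and $\hat b$ has no zeros on $K$. If $K$ is holomorphically convex, one can take $b=1$.
\end{itemize}
\end{Theorem}

Brudnyi developed this into a theory of Banach-valued holomorphic functions on $\mathfrak M$ \cite{Br1} and then began to transfer it to the polydisk \cite{Br2}; see \cite{BW} for applications to the B\'ezout equation. Restriction to functions of one variable gives a continuous map $\pi_n:\cl(\Di^n)\to\mathfrak M^n$. In \cite{Br2} part (ii) is proved for Cartesian products of planar sets, and part (i) is proved for preimages under $\pi_n$ of open subsets of $\mathfrak M^n$. The general case is posed there as follows.

\begin{Con}[\cite{Br2}]
Let $\widehat U\subset\cl(\Di^n)$ be open and let $X$ be a complex Banach space. A holomorphic map $h:\widehat U\cap\Di^n\to X$ extends continuously to $\widehat U$ if and only if $h(V)$ is relatively compact for each set $V\subset\widehat U\cap\Di^n$ that is relatively compact in $\widehat U$.
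\end{Con}

In particular, every bounded scalar holomorphic function should extend. We disprove this in all dimensions $n\ge2$. For $v\in\Co^m$ put $|v|:=\max_j|v_j|$, and for a holomorphic map $g:\Di^n\to\Co^n$ put
\[
Jg(z):=|\det g'(z)|\prod_{j=1}^n(1-|z_j|^2).
\]

\begin{Th}\label{te1.1}
For every $n\ge2$ there are a bounded holomorphic map $g:\Di^n\to\Co^n$, a number $\delta>0$ and countable sets $Z_0,Z_1$ of zeros of $g$ with the following properties. Let $\widehat U:=\{\xi\in\cl(\Di^n):|\hat g(\xi)|<\delta\}$ and $U:=\widehat U\cap\Di^n$.
\begin{itemize}
\item[(i)] $\inf_{Z_0\cup Z_1}Jg>0$.
\item[(ii)] There is a holomorphic function $h:U\to\{0,1\}$ equal to $0$ on $Z_0$ and to $1$ on $Z_1$.
\item[(iii)] The closures of $Z_0$ and $Z_1$ in $\cl(\Di^n)$ have a common point.
\end{itemize}
Hence $h$ has no continuous extension to $\widehat U$, and the conjecture is false.
\end{Th}

\begin{C}\label{cor1.2}
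In the notation of Theorem \ref{te1.1}, the following holds.
\begin{itemize}
\item[(i)] The set $K:=\{\hat g=0\}\subset\widehat U$ is compact and holomorphically convex, but
\[
\sup_{K\cap\Di^n}|h-f/b|\ge\tfrac12
\]
for all $f,b\in H^\infty(\Di^n)$ with $\inf_{K\cap\Di^n}|b|>0$.
\item[(ii)] The set $Z_0\cup Z_1$ is not an interpolating sequence for $H^\infty(\Di^n)$.
\end{itemize}
\end{C}

\begin{R}\label{rem1.3}
{\rm (1) Part (i) of the corollary shows that neither Runge-type theorem of Su\'arez holds on $\cl(\Di^n)$ for $n\ge2$.

\noindent (2) For $n=1$, a set of zeros of a function $g\in H^\infty(\Di)$ on which $(1-|z|^2)|g'(z)|$ is bounded below is interpolating. This is Carleson's theorem, see \cite[Ch.\,VII]{Ga}. Part (ii) shows that the analogous Jacobian condition is not sufficient in the polydisk. For interpolation in the polydisk see \cite{BCL}. In the ball, Amar \cite{A} showed that a condition of this kind is necessary for $H^\infty$ interpolation and sufficient for $H^p$ interpolation with $p<\infty$.

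\noindent (3) All our statements concern $\cl(\Di^n)$. They do not depend on whether this set is the whole maximal ideal space.}
\end{R}

Theorem \ref{te1.1} is deduced from a classification theorem, stated in the next section.

\section{Main Result}

Let $\cG:=({\rm Aut}\,\Di)^n$ act on $\Di^n$ coordinatewise. A {\em Hoffman map} is a map $L:\Di^n\to\cl(\Di^n)$ that is the pointwise limit of a net in $\cG$. By Montel's theorem, $\hat f\circ L\in H^\infty(\Di^n)$ for all $f\in H^\infty(\Di^n)$, so $L$ is continuous. The {\em kernel} of $L$ is the equivalence relation $\{(x,y):L(x)=L(y)\}$.

For $n=1$ these maps parameterize the Gleason parts of $\mathfrak M$. Hoffman's theorem says that each of them is constant or injective, see \cite{H}, \cite[Ch.\,X]{Ga}. In higher dimensions there is no restriction on the kernel beyond the obvious one.

\begin{Th}\label{te2.1}
Let $n\ge2$.

{\rm (1)} For every sequence $(u_j)$ in $H^\infty(\Di^n)$ there are functions $g_j\in H^\infty(\Di^n)$, a sequence $(\varphi_k)$ in $\cG$ and a Hoffman map $L$, the limit of a subnet of $(\varphi_k)$, such that
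\begin{itemize}
\item[(i)] for each $j$, $g_j\circ\varphi_k\to u_j$ locally uniformly on $\Di^n$ as $k\to\infty$;
\item[(ii)] $L(x)=L(y)$ if and only if $u_j(x)=u_j(y)$ for all $j$.
\end{itemize}

{\rm (2)} An equivalence relation on $\Di^n$ is the kernel of a Hoffman map if and only if it has the form
\[
\{(x,y): u(x)=u(y)\ \text{for all}\ u\in\mathcal U\}
\]
for some family $\mathcal U\subset H^\infty(\Di^n)$.
\end{Th}

\begin{R}\label{rem2.2}
{\rm (1) For example, a Hoffman map can identify two prescribed points and no others. Its fibres can also be the orbits of any finite group of automorphisms of $\Di^n$.

\noindent (2) The map $\pi_n\circ L$ is a product of $n$ Hoffman maps of $\Di$. So if $L$ identifies two points that differ in every coordinate, Hoffman's theorem shows that $L(\Di^n)$ lies in a single fibre of $\pi_n$. This is why the phenomenon is not seen in $\mathfrak M^n$.}
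\end{R}

We outline the proof. Suppose a bounded holomorphic map $u$ is constant on a connected union $W$ of disks with boundaries on the torus. We place copies of $u$ along $W$, then along the copies of $W$, and so on. The resulting map is still bounded, and the maximum principle forces every bounded holomorphic function to be nearly constant on some copy of $W$ (Lemma \ref{le3.3}). A perturbation near the torus creates such a set $W$ through points close to the part of a given boundary circle where $u$ is near a fixed value (Lemmas \ref{le3.1} and \ref{le3.2}). Repeating this for finitely many values, we find a copy in which an arbitrary bounded function behaves on these circles like a function of $u$. Averaging over the circles then identifies interior points.

Several ingredients have classical models. That identifications near the boundary can make bounded holomorphic functions agree on different sheets goes back to Myrberg \cite{M}; see \cite{Gam} for Cole's related counterexample to the corona theorem on Riemann surfaces. Perturbations of high frequency are familiar from the construction of inner functions in the ball \cite{L}, and domination by nontangentially dense sets comes from \cite{BSZ}. The nesting of copies, one value at a time, follows the pattern of the partite construction in Ramsey theory \cite{NR}. The proof itself uses only standard function theory.

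\section{Auxiliary results}

\subsection{Notation}
From now on $n\ge2$. We identify $\Di$ with the upper half-plane $\Ha$ by a Cayley transform taking $0$ to $i$. Normalized Lebesgue measure $\lambda$ on the circle $\Te$ then becomes $dx/\pi(1+x^2)$ on $\Rl$.

A {\em M\"obius disk} is a map $q:\Di\to\Di^n$ all of whose components belong to ${\rm Aut}\,\Di$. We use the same name for its image, and {\em distinct} M\"obius disks are those with distinct images. Every M\"obius disk equals $\theta\circ\Delta$ for some $\theta\in\cG$, where $\Delta(\zeta):=(\zeta,\dots,\zeta)$. The boundary circles $q(\Te)\subset\Te^n$ of two distinct M\"obius disks have at most two common points.

A {\em face} is a set $\{z\in\bar\Di^n:z_j=\zeta\}$ with $\zeta\in\Te$. Let $\cA$ be the algebra of functions in $H^\infty(\Di^n)$ that extend continuously to the complement in $\bar\Di^n$ of finitely many faces. We put
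\[
\cB_m:=\{g\in\cA^m:\|g\|<1\},\qquad \|g\|:=\sup_{\Di^n}|g|.
\]
Let $\cF_d$ be the set of holomorphic maps $f:\Di^n\to\Co^d$ with $|f|_2\le1$, where $|\cdot|_2$ is the Euclidean norm. It is compact in the topology of locally uniform convergence.

A finite positive Borel measure $\mu$ on $\Te^n$ is {\em admissible} if its $n$ marginals are absolutely continuous. Examples are $\lambda^n$ and $q_*\lambda$ for a M\"obius disk $q$. Admissibility is preserved by sums, restrictions and the action of $\cG$. Faces are null sets for an admissible measure, so $\|g\|_\mu:=\int|g|\,d\mu$ is defined for $g\in\cA^m$. We shall often use that an inequality
\begin{equation}\label{e3.1}
\mu\{|g|\ge t\}<\varepsilon
\end{equation}
persists when $g$ is replaced by a map sufficiently close to it in $\|\cdot\|_\mu$.

For a compact set $E\subset\Rl$ and $r>0$ let
\[
N(E,r):=\bigl\{z\in\Co^n:\ {\rm Im}\,z_j\ge0\ \text{for all}\ j,\ \ \max_j|z_j-x|<2r\ \text{for some}\ x\in E\bigr\}.
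\]
Thus, for $z\in\Ha^n\cup\Rl^n$ and $a\in\Rl$,
\begin{equation}\label{e3.2}
z\notin N(E,r),\quad {\rm dist}(a,E)\le r\quad\Longrightarrow\quad\max_j|z_j-a|\ge r.
\end{equation}
Suppose $g\in\cA^m$ and $|g\circ\Delta|<t$ a.e.\ on a Borel set $E_0\subset\Te$. Then there are compact sets $E\subset E_0\cap\Rl$, with $\lambda(E_0\setminus E)$ as small as we wish, such that $|g|<t$ on $N(E,r)$ for all small $r$.

\subsection{Joining M\"obius disks}

\begin{Lm}\label{le3.1}
Let $W$ be a finite union of M\"obius disks, $\mu$ an admissible measure and $\varepsilon>0$. There are a connected finite union of M\"obius disks $W'\supset W$ and a function $b\in\cA$ such that $|b|\le1$, $\|b-1\|_\mu<\varepsilon$ and $b=0$ on $W'\setminus W$.
\end{Lm}

\begin{proof}
Given $p\in\Te^2$, choose half-plane coordinates on $\Di^2$ in which $p=(0,0)$. For $\delta>0$ put
\[
H_\delta:=\{z_1z_2=-\delta^2\},\qquad b_\delta:=\frac{\sqrt{-z_1z_2}-\delta}{\sqrt{-z_1z_2}+\delta}.
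\]
The root has positive real part on $\Ha^2$. So $|b_\delta|<1$, and $b_\delta$ vanishes on $H_\delta$, which is a M\"obius disk of the bidisk. As a function on $\Di^n$, $b_\delta$ belongs to $\cA$, and $\|b_\delta-1\|_\mu\to0$ as $\delta\to0$.

A M\"obius disk of the bidisk whose boundary contains $p$ has an equation $z_2=z_1/(sz_1+t)$ with $s\in\Rl$, $t>0$. It meets $H_\delta$ for all small $\delta$, because the equation $z_1^2+\delta^2sz_1+\delta^2t=0$ then has a root in $\Ha$.

Let $\pi$ be the projection onto the first two coordinates. For each disk $q$ of $W$ choose a disk of the form $H_\delta$ that meets $\pi(q)$. Two disjoint M\"obius disks of the bidisk have a common boundary point, since an automorphism of $\Di$ has a fixed point in $\bar\Di$. Hence we can add finitely many further disks of the form $H_\delta$ so that the union $Y$ of all the chosen disks is connected. Let $b$ be the product of the corresponding functions $b_\delta$. Taking the successive $\delta$'s small, we get $\|b-1\|_\mu<\varepsilon$. The function $b$ vanishes on $\pi^{-1}(Y)$, and this set meets every disk of $W$.

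It remains to see that any two points $x,y\in\pi^{-1}(H_\delta)$ are joined inside this set by a chain of M\"obius disks. The coordinates $(z_1,z_3,\dots,z_n)$ identify $\pi^{-1}(H_\delta)$ with $\Di^{n-1}$, and M\"obius disks of $\Di^{n-1}$ correspond to M\"obius disks of $\Di^n$. For $t$ close to $1$ there is $z\in\Di^{n-1}$ each of whose coordinates is at pseudohyperbolic distance $t$ from the corresponding coordinates of both $x$ and $y$. Then $x,z$ lie on one M\"obius disk and $z,y$ lie on another.
\end{proof}

\subsection{Zero sets through a row of points}
For $T\ge1$ put
\begin{equation}\label{e3.3}
\eta(T):=\tfrac12e^{-64nT}.
\end{equation}
It is essential below that this number depends only on $n$ and $T$.

\begin{Lm}\label{le3.2}
Let $g\in\cB_m$, let $q$ be a M\"obius disk, and let $E_0\subset\Te$ be a Borel set with
\[
\lambda\{\zeta\in E_0:|g(q(\zeta))|\ge\eta(T)\}<\varepsilon.
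\]
Let $\mu$ be an admissible measure with $\mu(q(E_0))=0$, and let $\varepsilon'>0$. There are $Q\in\cA$ and a finite set $P\subset\Di^n$ such that
\begin{itemize}
\item[(i)] $gQ\in\cB_m$ and $\|Q-1\|_\mu<\varepsilon'$;
\item[(ii)] each point of $P$ lies on a M\"obius disk on which $Q=0$;
\item[(iii)] for all $d$, $f\in\cF_d$ and $v\in\Co^d$ with $|v|_2\le1$,
\[
\Bigl|\int_{E_0}(f\circ q-v)\,d\lambda\Bigr|_2\le\max_P|f-v|_2+\frac{\lambda(E_0)}{T}+3\varepsilon.
\]
\end{itemize}
\end{Lm}

\begin{proof}
We may assume that $q=\Delta$. Choose a compact set $E\subset E_0\cap\Rl$ with $\lambda(E_0\setminus E)<\varepsilon$ such that $|g|<\eta(T)$ on $N(E,r)$ for all small $r$. If $E$ is empty, take $Q=1$ and any one-point set on a M\"obius disk after replacing $Q$ by a function $b_\delta$ from the previous proof. So assume $E\neq\emptyset$.

Fix $R\ge1$ with $(1+16/R)^n\|g\|<1$. For ${\rm Re}\,\sigma\ge0$ let
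\[
\psi(\sigma):=\frac{2}{1+\sigma}\left(\frac{R+1}{R+\sigma}\right)^3.
\]
Then $\psi(1)=1$ and $|\psi(\sigma)|\le16R^3|\sigma|^{-4}$. The number $w:=(R+1)/(R+\sigma)$ satisfies $|w|\le2$ and $|1-w|\le|1+\sigma|/R$, so $|\psi(\sigma)-2/(1+\sigma)|\le14/R$. Since $|1-2/(1+\sigma)|\le1$, we obtain
\begin{equation}\label{e3.4}
|1-\psi(\sigma)|\le1+\frac{16}{R}\min\{1,R^4|\sigma|^{-4}\}.
\end{equation}

For small $\delta>0$ put $s:=\delta/T$ and $A:=\{a\in s\Zi:{\rm dist}(a,E)\le s\}$. Let $\alpha:=1/(2n-2)$ and define, with principal branches,
\[
\sigma_a(z):=\frac1\delta\bigl(-i(z_1-a)\bigr)^{1/2}\prod_{j=2}^n\bigl(-i(z_j-a)\bigr)^{\alpha},\qquad Q:=\prod_{a\in A}\bigl(1-\psi(\sigma_a)\bigr).
\]
The exponents add up to $1$, so ${\rm Re}\,\sigma_a>0$ on $\Ha^n$ and $Q\in\cA$. We have $\sigma_a=1$ on the M\"obius disk
\[
\{z:(z_1-a)(z_j-a)=-\delta^2,\ 2\le j\le n\},
\]
which contains $\Delta(a+i\delta)$. Thus (ii) holds for $P:=\{\Delta(a+i\delta):a\in A\}$.

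We prove (i). Put $d_a(z):=\min_j|z_j-a|$, so that $|\sigma_a|\ge d_a/\delta$. For every $x\in\Rl$,
\[
\sum_{a\in s\Zi}\min\Bigl\{1,\frac{R^4\delta^4}{|x-a|^4}\Bigr\}\le1+\frac{8R\delta}{3s}\le4RT.
\]
Together with \eqref{e3.4} this gives
\begin{equation}\label{e3.5}
|Q|\le e^{64nT}.
\end{equation}
Hence $|gQ|\le1/2$ on $N(E,r)$.

Now let $z\notin N(E,r)$ and $s\le r$. By \eqref{e3.2}, $|\sigma_a|\ge\delta^{-1}r^\alpha d_a^{1-\alpha}$ for all $a\in A$. Since $4-4\alpha\ge2$, for each fixed $\gamma>0$ we get
\begin{equation}\label{e3.6}
\sum_{a\in A,\ d_a\ge\gamma s}|\psi(\sigma_a)|\le16R^3\Bigl(\frac\delta r\Bigr)^{4\alpha}\sum_{a\in A,\ d_a\ge\gamma s}\Bigl(\frac{\delta}{d_a}\Bigr)^{4-4\alpha}\le C\Bigl(\frac\delta r\Bigr)^{4\alpha},
\end{equation}
where $C$ depends only on $n,R,T,\gamma$. At most $n$ points $a$ satisfy $d_a<s/2$. So \eqref{e3.4} and \eqref{e3.6} with $\gamma=1/2$ show that $|Q|\le(1+16/R)^n(1+o(1))$ uniformly outside $N(E,r)$ as $\delta\to0$. By the choice of $R$, $gQ\in\cB_m$ for small $\delta$.

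Next, $\mu(N(E,r)\cap\Rl^n)\to\mu(\Delta(E))=0$ as $r\to0$. The set of real numbers within $\gamma s$ of $A$ has length $O(\gamma)$, uniformly in small $\delta$. As the marginals of $\mu$ are absolutely continuous, the set $\{\min_{a\in A}d_a<\gamma s\}$ has uniformly small $\mu$-measure when $\gamma$ is small. Outside these two sets $Q\to1$ uniformly, by \eqref{e3.6}. In view of \eqref{e3.5}, $\|Q-1\|_\mu\to0$ as $\delta\to0$.

To prove (iii), let $F:=f\circ\Delta$. Each $x\in E$ is within $s$ of a point $a\in A$, and the Cauchy estimate gives $|F(x+i\delta)-F(a+i\delta)|_2\le s/\delta=1/T$. Therefore
\[
\Bigl|\int_E(F(x+i\delta)-v)\,d\lambda(x)\Bigr|_2\le\max_P|f-v|_2+\frac{\lambda(E)}{T}.
\]
The Poisson integrals of the density of $\lambda|_E$ converge to this density in $L^1(\Rl)$. Hence, for small $\delta$ and all $f$, replacing $F(x+i\delta)$ by $F(x)$ changes the integral by at most $\varepsilon$. The set $E_0\setminus E$ contributes at most $2\varepsilon$.
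\end{proof}

\subsection{A Liouville-type property}

\begin{Lm}\label{le3.3}
Suppose $g\in\cB_m$ vanishes on a finite union $W$ of M\"obius disks. Let $P\subset W$ be a finite set, $\mu$ an admissible measure, $d\ge1$ and $\varepsilon>0$. There are $\tilde g\in\cB_m$ and a finite set $\Phi\subset\cG$ such that
\begin{itemize}
\item[(i)] $\|\tilde g\circ\varphi-g\|_\mu<\varepsilon$ for all $\varphi\in\Phi$;
\item[(ii)] for every $f\in\cF_d$ there is $\varphi\in\Phi$ such that $f(\varphi(P))$ has Euclidean diameter less than $\varepsilon$.
\end{itemize}
\end{Lm}

\begin{proof}
{\em Step 1. Normalization.} Let
\[
\kappa(z):=c\,(z_1-z_2)\prod_{j=1}^n(z_j+i)^{-3},
\]
where $c$ is chosen so that $\|\kappa\|=1=\kappa(p)$ at some point $p\in\Rl^n$. The lemma is invariant under simultaneous transport of $g,W,P,\mu$ by an element of $\cG$. Transporting by $z\mapsto p+sz$ with $s>0$ small, we make $\|\kappa-1\|_\mu$ as small as we wish. The map $g\kappa$ vanishes on $W\cup\Delta$. Multiply it by the function $b$ that Lemma \ref{le3.1} gives for $W\cup\Delta$. We see that it suffices to prove the lemma for a map $\beta\in\cB_m$, in place of $g$, such that
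\begin{equation}\label{e3.7}
|\beta(z)|\le C_0\prod_{j=1}^n|z_j+i|^{-2}
\end{equation}
and $\beta$ vanishes on a connected union $W$ of M\"obius disks $q_1=\Delta,q_2,\dots,q_\ell$.

{\em Step 2. A row of copies.} For $M\ge2$, $\delta>0$ and a finite set $A\subset M\delta\Zi$ put
\[
\tau_a(z):=(a+\delta z_1,\dots,a+\delta z_n),\qquad S:=\sum_{a\in A}\beta\circ\tau_a^{-1}.
\]
By \eqref{e3.7}, the terms with $|{\rm Re}\,z_1-a|\ge M\delta/2$ contribute at most $C_1M^{-2}$, where $C_1$ depends only on $C_0$ and $n$. There is at most one other term. Hence
\begin{equation}\label{e3.8}
\|S\|\le\|\beta\|+C_1M^{-2},\qquad |S\circ\tau_a-\beta|\le C_1M^{-2}\quad\text{on}\quad\{|z|<M/2\}.
\end{equation}
If $\max_j|z_j-a|\ge r$ for all $a\in A$, then in each term one factor in \eqref{e3.7} is at most $(\delta/r)^2$, and the sum over $a$ converges because of the remaining factors. Enlarging $C_1$, we get
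\begin{equation}\label{e3.9}
|S(z)|\le C_1(\delta/r)^2.
\end{equation}
Moreover, $S=0$ on $\Delta$. For $z\in\Rl^n$ off the diagonal, \eqref{e3.9} applies with $r=\frac12\max_{j}|z_j-z_1|$. So by bounded convergence,
\begin{equation}\label{e3.10}
\|S\|_{\mu'}\to0\quad\text{as }\delta\to0,\ \text{for every admissible }\mu'.
\end{equation}

{\em Step 3. A tree of copies.} Put $\nu:=\mu+\sum_{i}(q_i)_*\lambda$. Fix $t\in(0,1)$ with $\|\beta\|+3t<1$ and $2t(\mu(\Te^n)+1)<\varepsilon$. Let
\[
\varepsilon_j:=2^{-j}t,\qquad t_j:=\varepsilon_0+\dots+\varepsilon_j<2t,
\]
and choose $M_j\ge2$ so that $C_1M_j^{-2}\le\varepsilon_{j+1}$ and $\nu\{|z|\ge M_j/2\}<\varepsilon_{j+1}$.

We construct maps $g_k\in\cB_m$ and increasing finite families $\Phi_k$ in $\cG$, each member of which is assigned a {\em generation} $j\ge0$, so that
\begin{equation}\label{e3.11}
\nu\{|g_k\circ\varphi-\beta|\ge t_j\}<\varepsilon_j\quad\text{for each }\varphi\in\Phi_k\text{ of generation }j.
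\end{equation}
Start with $g_0:=\beta$ and $\Phi_0:=\{{\rm id}\}$, of generation $0$. At step $k\ge1$ we treat one pair $(\varphi,i)$ with $\varphi\in\Phi_{k-1}$ and $1\le i\le\ell$. The steps are scheduled so that every pair that ever appears is treated infinitely often.

Let $j$ be the generation of $\varphi$, and take $\theta\in\cG$ with $\theta\circ\Delta=\varphi\circ q_i$. Since $\beta\circ q_i=0$, \eqref{e3.11} yields a compact set $E\subset\Rl$ and $r>0$ such that
\[
\lambda(E)>1-\varepsilon_j,\qquad |g_{k-1}\circ\theta|<t_j\quad\text{on}\quad N(E,r).
\]
For small $\delta<1/k$ form the sum $S$ of Step 2 with $M=M_j$ and $A:=\{a\in M_j\delta\Zi:{\rm dist}(a,E)\le M_j\delta\}$. Put
\[
g_k:=g_{k-1}+S\circ\theta^{-1},
\]
and obtain $\Phi_k$ by adding the maps $\theta\circ\tau_a$, $a\in A$, as members of generation $j+1$.

We check the required properties for small $\delta$. On $N(E,r)$ we have $|g_k\circ\theta|\le\|\beta\|+3t<1$, by \eqref{e3.8}. Outside $N(E,r)$ the sum $S$ is uniformly small, by \eqref{e3.2} and \eqref{e3.9}. So $g_k\in\cB_m$. For the old members \eqref{e3.11} persists, by \eqref{e3.10}. For a new member, $\tau_a$ maps $\{|z|<M_j/2\}$ into $N(E,r)$, and on this set
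\[
|g_k\circ\theta\circ\tau_a-\beta|\le|g_{k-1}\circ\theta\circ\tau_a|+|S\circ\tau_a-\beta|<t_j+\varepsilon_{j+1}=t_{j+1}.
\]
This proves \eqref{e3.11}. In particular,
\begin{equation}\label{e3.12}
\|g_k\circ\varphi-\beta\|_\mu<\varepsilon\quad\text{for all }k\text{ and all }\varphi\in\Phi_k.
\end{equation}

{\em Step 4. The maximum principle.} Fix $f\in\cF_d$. Let $o\in\Delta$ be the centre of the polydisk, and let $m_j$ be the supremum of $|f(\varphi(o))|_2$ over all $\varphi\in\bigcup_k\Phi_k$ of generation $j$.

Take $\varphi$ of generation $j$ and put $F:=f\circ\varphi\circ q_i$. At each step treating $(\varphi,i)$ we have $F(a+i\delta)=f(\theta(\tau_a(o)))$, where $a+i\delta\in\Ha$. So $|F|_2\le m_{j+1}$ at these points. A real point lying in infinitely many of the corresponding sets $E$ is a nontangential limit of such points. These real points form a set of measure at least $1-\varepsilon_j$. By Fatou's theorem and the Poisson formula, in the disk coordinate,
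\begin{equation}\label{e3.13}
|f(\varphi(q_i(\zeta)))|_2\le m_{j+1}+\frac{1+|\zeta|}{1-|\zeta|}\,\varepsilon_j,\qquad\zeta\in\Di.
\end{equation}
Taking $q_i=\Delta$ and $\zeta=0$ gives $m_j\le m_{j+1}+\varepsilon_j$. Hence $m_j$ converges to a limit $m_\infty$.

Choose $\varphi_j$ of generation $j$ with $|f(\varphi_j(o))|_2\to m_\infty$, and let $f_\infty$ be a locally uniform limit of a subsequence of $(f\circ\varphi_j)$. By \eqref{e3.13}, $|f_\infty|_2\le m_\infty$ on $W$, with equality at $o$. The maximum principle makes $f_\infty$ constant on $\Delta$, then on each disk of $W$ meeting $\Delta$, and so on. As $W$ is connected, $f_\infty$ is constant on $W$. Therefore $f(\varphi_j(P))$ has diameter less than $\varepsilon$ for some $j$.

For fixed $\varphi$, the condition that $f(\varphi(P))$ has diameter less than $\varepsilon$ is open in $f$. By compactness of $\cF_d$, there is $k$ for which (ii) holds with $\Phi:=\Phi_k$. By \eqref{e3.12}, (i) holds with $\tilde g:=g_k$.
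\end{proof}

\section{Proof of Theorem \ref{te2.1}}

\subsection{One value}
For $v,c\in\Di^m$, let $\rho(v,c)$ be the largest of the pseudohyperbolic distances between their coordinates.

\begin{Prop}\label{pr4.1}
Let $g\in\cB_m$, $c\in\Di^m$ and $T\ge1$. Let $q_1,\dots,q_K$ be distinct M\"obius disks and let $E_1,\dots,E_K\subset\Te$ be Borel sets with
\[
\lambda\{\zeta\in E_k:\rho(g(q_k(\zeta)),c)\ge\eta(T)\}<\varepsilon,\qquad1\le k\le K.
\]
Let $\mu$ be admissible, with $\mu(q_k(E_k))=0$ for all $k$. For any $d\ge1$ and $\varepsilon'>0$ there are $\tilde g\in\cB_m$ and a finite family $\Psi$ in $\cG$ such that
\begin{itemize}
\item[(i)] $\|\tilde g\circ\psi-g\|_\mu<\varepsilon'$ for all $\psi\in\Psi$;
\item[(ii)] the disks $\psi\circ q_k$, $\psi\in\Psi$, $1\le k\le K$, are distinct;
\item[(iii)] for every $f\in\cF_d$ there are $\psi\in\Psi$ and $v\in\Co^d$, $|v|_2\le1$, such that
\[
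\Bigl|\int_{E_k}(f\circ\psi\circ q_k-v)\,d\lambda\Bigr|_2\le\frac{\lambda(E_k)}{T}+4\varepsilon,\qquad1\le k\le K.
\]
\end{itemize}
\end{Prop}

\begin{proof}
Automorphisms of $\Di^m$ preserve $\cB_m$ and are Lipschitz on $\bar\Di^m$. So we may assume that $c=0$, in which case $\rho(g,c)=|g|$.

Apply Lemma \ref{le3.2} to $(q_1,E_1),\dots,(q_K,E_K)$ in turn, each time multiplying the current map by the resulting factor $Q$. At the $k$th step use the measure $\mu+\sum_{k'>k}(q_{k'})_*\lambda$. It vanishes on $q_k(E_k)$ because the disks are distinct. If the factor is close enough to $1$, then the hypothesis for the later disks persists, see \eqref{e3.1}. We obtain a map $g'\in\cB_m$, as close to $g$ in $\|\cdot\|_\mu$ as we wish, that vanishes on a finite union of M\"obius disks containing the union $P$ of the $K$ finite sets supplied by the lemma.

Apply Lemma \ref{le3.3} to $g'$ and $P$. This gives $\tilde g$ and $\Psi$ satisfying (i), such that for each $f\in\cF_d$ some $f(\psi(P))$ has diameter less than $\varepsilon/2$. A small perturbation of the members of $\Psi$ preserves (i), by bounded convergence. It also keeps these diameters below $\varepsilon$, by equicontinuity of $\cF_d$. The stabilizer of a M\"obius disk is nowhere dense in $\cG$, so a generic perturbation gives (ii).

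Finally, given $f$, choose such a $\psi$, take $v\in f(\psi(P))$, and apply Lemma \ref{le3.2}(iii) to $f\circ\psi$. This gives (iii).
\end{proof}

\subsection{Finitely many pairs of points}

\begin{Prop}\label{pr4.2}
Let $u:\bar\Di^n\to\Co^m$ be continuous, holomorphic in $\Di^n$, and such that $\|u\|\le1/8$. Let $x_i,y_i\in\Di^n$ satisfy $u(x_i)=u(y_i)$ for $1\le i\le s$. For every compact set $K\subset\Di^n$, $d\ge1$ and $\varepsilon\in(0,1)$ there are $g\in\cB_m$ and a finite set $\Phi\subset\cG$ such that
\begin{itemize}
\item[(i)] $|g\circ\varphi-u|\le2\varepsilon$ on $K$ for all $\varphi\in\Phi$;
\item[(ii)] for every $f\in\cF_d$ there is $\varphi\in\Phi$ with $|f(\varphi(x_i))-f(\varphi(y_i))|_2\le5\varepsilon$ for all $i$.
\end{itemize}
\end{Prop}

\begin{proof}
Put $T:=1/\varepsilon$ and $\eta:=\eta(T)$. Choose distinct M\"obius disks $q_1,\dots,q_{2s}$ with $q_{2i-1}(0)=x_i$ and $q_{2i}(0)=y_i$, no three of whose boundary circles have a common point. This can be done one disk at a time, since the boundary circles of the M\"obius disks through a given point partition $\Te^n$.

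{\em Step 1. Matching the boundary distributions.} Call the indices $2i-1$ and $2i$ partners, and write $k'$ for the partner of $k$. Let
\[
w_k:=u\circ q_{k'}-u(q_{k'}(0)).
\]
Then $w_k(0)=0$ and $|w_k|\le1/4$. Take $\theta_k\in\cG$ with $\theta_k\circ\Delta=q_k$. For an integer $p\ge1$ define, in disk coordinates,
\[
s_k(z):=w_k(z_1^{np})\prod_{j=2}^n\Bigl(\frac{z_1+z_j}{2z_1}\Bigr)^p,\qquad g^0:=u+\sum_{k=1}^{2s}s_k\circ\theta_k^{-1}.
\]
The maps $s_k$ are holomorphic in $\Di^n$ and continuous on $\bar\Di^n$, with $|s_k(z)|\le\frac14|z_1|^p$ and $s_k(\Delta(\zeta))=w_k(\zeta^{np})$. As $p\to\infty$, they tend to $0$ uniformly on compact subsets of $\Te^n\setminus\Delta(\Te)$. No three of our circles meet, so for large $p$
\[
\|g^0\|\le3/4,\qquad |g^0-u|\le\varepsilon\ \text{ on }K.
\]
Also $g^0(q_k(\zeta))-u(q_k(\zeta))-w_k(\zeta^{np})\to0$ for a.e.\ $\zeta\in\Te$. The distribution of $(\zeta,\zeta^{np})$ converges weakly to $\lambda\times\lambda$. Hence the distributions of both $g^0\circ q_{2i-1}$ and $g^0\circ q_{2i}$ converge weakly to the distribution $\lambda_i$ of
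\[
u(q_{2i-1}(\zeta))+u(q_{2i}(\zeta'))-u(x_i),\qquad(\zeta,\zeta')\in\Te^2.
\]
This is where the assumption $u(x_i)=u(y_i)$ is used.

Cover $\{v\in\Co^m:|v|\le3/4\}$ by disjoint half-open cubes $V_1,\dots,V_\ell\subset\Di^m$ with centres $c_l$. Take them so small that $\rho(v,c_l)<\eta/2$ on $V_l$, and so placed that their boundaries are null for all $\lambda_i$. Put
\[
E_{k,l}:=\{\zeta\in\Te:g^0(q_k(\zeta))\in V_l\}.
\]
For each $k$ these sets partition $\Te$. We fix $p$ so large that, in addition,
\begin{equation}\label{e4.1}
\sum_{l=1}^\ell|\lambda(E_{k,l})-\lambda(E_{k',l})|<\varepsilon\quad\text{for all }k.
\end{equation}

{\em Step 2. Induction on the cubes.} For $0\le l\le\ell$ define the admissible measure
\[
\mu_l:=\lambda^n+\sum_{k=1}^{2s}\sum_{j>l}(q_k)_*\bigl(\lambda|_{E_{k,j}}\bigr).
\]
Fix $\gamma>0$ so small that $8\gamma/\eta\le\varepsilon/(4\ell)$, and that $\|F\|_{\lambda^n}<\gamma$ implies $|F|\le\varepsilon$ on $K$ for $F\in\cA^m$. We construct $g^l\in\cB_m$ and finite families $\Phi^l$ in $\cG$ such that
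\begin{itemize}
\item[(a)] the disks $\varphi\circ q_k$, $\varphi\in\Phi^l$, $1\le k\le2s$, are distinct;
\item[(b)] $\|g^l\circ\varphi-g^0\|_{\mu_l}<\gamma$ for all $\varphi\in\Phi^l$;
\item[(c)] for every $f\in\cF_d$ there are $\varphi\in\Phi^l$ and vectors $v_1,\dots,v_l$ with $|v_j|_2\le1$ such that
\[
\Bigl|\int_{E_{k,j}}(f\circ\varphi\circ q_k-v_j)\,d\lambda\Bigr|_2\le\varepsilon\lambda(E_{k,j})+\frac\varepsilon\ell\qquad\text{for all }k\text{ and all }j\le l.
\]
\end{itemize}
For $l=0$ take $\Phi^0:=\{{\rm id}\}$. Suppose (a)--(c) hold for some $l<\ell$.

We have $\rho(v',v)\le4|v'-v|$ when $|v|\le3/4$. So if $\zeta\in E_{k,l+1}$ and $\rho(g^l(\varphi(q_k(\zeta))),c_{l+1})\ge\eta$, then $|g^l\circ\varphi-g^0|\ge\eta/8$ at $q_k(\zeta)$. By (b) and Chebyshev's inequality, these $\zeta$ form a set of measure less than $\varepsilon/(4\ell)$. By (a), the admissible measure
\[
\mu:=\sum_{\varphi\in\Phi^l}\varphi_*\mu_{l+1}
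\]
vanishes on each set $\varphi(q_k(E_{k,l+1}))$.

Thus Proposition \ref{pr4.1} applies to $g^l$, $c_{l+1}$, $\mu$, the disks $\varphi\circ q_k$ and the sets $E_{k,l+1}$, with $\varepsilon/(4\ell)$ in place of $\varepsilon$. Let $g^{l+1}$ and $\Psi$ be the resulting map and family, and put
\[
\Phi^{l+1}:=\{\psi\circ\varphi:\psi\in\Psi,\ \varphi\in\Phi^l\}.
\]
Property (a) follows from Proposition \ref{pr4.1}(ii). Since $\mu_{l+1}\le\mu_l$,
\[
\|g^{l+1}\circ\psi\circ\varphi-g^0\|_{\mu_{l+1}}\le\|g^{l+1}\circ\psi-g^l\|_\mu+\|g^l\circ\varphi-g^0\|_{\mu_l},
\]
so (b) holds if $\varepsilon'$ is small enough. For (c), first choose $\psi$ and $v_{l+1}$ for $f$ by Proposition \ref{pr4.1}(iii). The inequality for $j=l+1$ then holds for {\em every} $\varphi\in\Phi^l$. Now choose $\varphi$ and $v_1,\dots,v_l$ by applying the induction hypothesis to $f\circ\psi$.

{\em Step 3. Conclusion.} Let $g:=g^\ell$ and $\Phi:=\Phi^\ell$. Part (i) follows from (b) and the choice of $\gamma$. Given $f$, sum (c) over $j$ and use the mean value property:
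\[
\Bigl|f(\varphi(q_k(0)))-\sum_{j=1}^\ell\lambda(E_{k,j})v_j\Bigr|_2\le2\varepsilon.
\]
Comparing $k=2i-1$ with $k=2i$ and using \eqref{e4.1}, we get (ii).
\end{proof}

\subsection{Proof of Theorem \ref{te2.1}(1)}
We may assume that $\|u_j\|\le1/8$ for all $j$. Let
\[
\mathcal R:=\{(x,y):u_j(x)=u_j(y)\ \text{for all }j\},
\]
and choose a dense sequence $(x_i,y_i)$ in $\mathcal R$. For each $\nu\ge2$ take $r_\nu\in(1-1/\nu,1)$ such that $x_i/r_\nu$ and $y_i/r_\nu$ lie in $\Di^n$ for $i\le\nu$. Apply Proposition \ref{pr4.2} to the map
\[
z\mapsto(u_1(r_\nu z),\dots,u_\nu(r_\nu z))
\]
and to these $\nu$ pairs of points, with $d=\nu$, $\varepsilon=1/\nu$ and $K=K_\nu:=(1-1/\nu)\bar\Di^n$. Denote the result by $G^\nu=(G^\nu_1,\dots,G^\nu_\nu)$ and $\Phi_\nu$.

We now place these maps far from one another. In half-plane coordinates let
\[
\delta_\nu:=2^{-\nu^2},\qquad\chi_\nu(z):=\frac{2i\delta_\nu z_1}{(z_1+i\delta_\nu)^2}.
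\]
Then $|\chi_\nu(z)|\le2\min\{|z_1|/\delta_\nu,\delta_\nu/|z_1|\}$, so $\sum_\nu|\chi_\nu|$ is bounded. At the boundary point $z_1=\delta_\nu$ we have $\chi_\nu=1$ and $\sum_{\nu'\ne\nu}|\chi_{\nu'}|=O(4^{-\nu})$. Hence we can choose $\theta_\nu\in\cG$, moving the first coordinate toward $\delta_\nu$, so that
\[
|\chi_\nu-1|+\sum_{\nu'\ne\nu}|\chi_{\nu'}|=O(1/\nu)\quad\text{on}\quad\bigcup_{\varphi\in\Phi_\nu}\theta_\nu(\varphi(K_\nu)).
\]
Define
\[
g_j:=\sum_{\nu\ge\max\{j,2\}}\chi_\nu\cdot(G^\nu_j\circ\theta_\nu^{-1})\in H^\infty(\Di^n).
\]
Let $(\varphi_k)$ list the finite sets $\theta_\nu\Phi_\nu$, $\nu=2,3,\dots$, one after another. Then (i) follows from Proposition \ref{pr4.2}(i).

Let $\mathcal L$ be the compact set of cluster points of $(\varphi_k)$ in the product space $\cl(\Di^n)^{\Di^n}$. Its elements are Hoffman maps. Take $f_1,\dots,f_d\in H^\infty(\Di^n)$, and normalize them so that $f:=(f_1,\dots,f_d)\in\cF_d$. For each large $\nu$, Proposition \ref{pr4.2}(ii), applied to $f\circ\theta_\nu$, gives $\psi_\nu\in\theta_\nu\Phi_\nu$ with
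\[
|f(\psi_\nu(x_i/r_\nu))-f(\psi_\nu(y_i/r_\nu))|_2\le5/\nu,\qquad i\le\nu.
\]
By equicontinuity, $f(\psi_\nu(x_i))-f(\psi_\nu(y_i))\to0$ for each $i$. So the closed set of those $L\in\mathcal L$ for which $\hat f(L(x_i))=\hat f(L(y_i))$ for all $i$ is nonempty. These closed sets have the finite intersection property. Hence some $L\in\mathcal L$ satisfies $L(x_i)=L(y_i)$ for all $i$. Since $L$ is continuous, its kernel contains $\mathcal R$.

Conversely, $\hat g_j\circ L=u_j$ by (i), so the kernel of $L$ is contained in $\mathcal R$. This proves (ii). \qed

\subsection{Proof of Theorem \ref{te2.1}(2)}
The kernel of a Hoffman map $L$ is defined by the family $\{\hat f\circ L:f\in H^\infty(\Di^n)\}$. Conversely, the complement of the relation defined by a family $\mathcal U$ is the union of the open sets $\{(x,y):u(x)\ne u(y)\}$, $u\in\mathcal U$. Countably many of them have the same union, so part (1) applies. \qed

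\section{Proofs of Theorem \ref{te1.1} and Corollary \ref{cor1.2}}

\subsection{Proof of Theorem \ref{te1.1}}
In disk coordinates let
\[
u(z):=\bigl(z_1(z_1-\tfrac12),z_2,\dots,z_n\bigr).
\]
This map has two zeros, $x_0:=0$ and $x_1:=(\frac12,0,\dots,0)$, and $Ju(x_0)=\frac12$, $Ju(x_1)=\frac38$. For $s=0,1$ let $B_s:=\{|z-x_s|<\frac18\}$. Then $|u|\ge\frac3{64}$ on $\partial B_s$. Put $\delta:=\frac1{32}$.

Theorem \ref{te2.1}, applied to the components of $u$, gives a bounded holomorphic map $g:\Di^n\to\Co^n$, a sequence $(\varphi_k)$ with $g\circ\varphi_k\to u$, and a subnet $(\varphi_{k_\alpha})$ converging to a Hoffman map $L$ with $L(x_0)=L(x_1)$. Discard finitely many $k$. Then $|g\circ\varphi_k|>\delta$ on $\partial B_s$, and by Rouch\'e's theorem $g\circ\varphi_k$ has exactly one zero $x_{s,k}$ in $B_s$. Moreover $x_{s,k}\to x_s$. Put
\[
a_{s,k}:=\varphi_k(x_{s,k}),\qquad Z_s:=\{a_{s,k}\}_k.
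\]
Since $J(g\circ\varphi_k)=(Jg)\circ\varphi_k$, we may also assume that
\[
Jg>\tfrac7{16}\ \text{ on }Z_0,\qquad\tfrac13<Jg<\tfrac7{16}\ \text{ on }Z_1.
\]
This proves (i) and shows that $Z_0\cap Z_1=\emptyset$.

The component of $U=\{|g|<\delta\}$ containing $a_{s,k}$ lies in $\varphi_k(B_s)$, so it contains no other zero of $g$. Thus no component of $U$ meets both $Z_0$ and $Z_1$. Let $h$ be $1$ on the components that meet $Z_1$ and $0$ on all the others. This proves (ii).

By equicontinuity, $f(a_{s,k})-f(\varphi_k(x_s))\to0$ for every $f\in H^\infty(\Di^n)$. Hence both nets $(a_{0,k_\alpha})$ and $(a_{1,k_\alpha})$ converge to
\[
\xi:=L(x_0)=L(x_1).
\]
This proves (iii). Since $\hat g(\xi)=0$, the point $\xi$ belongs to $\widehat U$, and $h$ has no limit at $\xi$. \qed

\subsection{Proof of Corollary \ref{cor1.2}}
The set $K$ is closed. At any point outside $K$ some component of $\hat g$ is nonzero, so $K$ is holomorphically convex. It contains $Z_0\cup Z_1$. If $\inf_{K\cap\Di^n}|b|>0$, then $\hat b(\xi)\ne0$, and $f/b$ tends to $\hat f(\xi)/\hat b(\xi)$ along both nets above. This number is at distance at least $\frac12$ from $0$ or from $1$, which proves (i).

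Taking $b=1$, we see that no function in $H^\infty(\Di^n)$ equals $0$ on $Z_0$ and $1$ on $Z_1$. This proves (ii). \qed

\end{document}
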